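\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\X}{X_{\cG}^{\mu}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\D}{\mathrm{D}}
\numberwithin{equation}{section}

\title[A dilation inequality and mass-(sub)critical equations]{A dilation inequality with applications to mass-critical and mass-subcritical elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J35, 35J75, 35J91, 35R11}
\keywords{Normalised solutions, compactness of minimising sequences, threshold mass, Hardy-type potentials}

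\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bieganowski and Schino on negative-energy solutions to
\[
(-\Delta)^s u + \frac{\mu}{|y|^{2s}} u + \lambda u = f(u) \quad \text{in } \R^K \times \R^{N-K}, \qquad \int_{\R^N} u^2 \dx = \rho,
\]
under their original assumptions. One inequality, obtained by dilation, gives the strong convergence of minimising sequences, the equation, and the sign of $\lambda$. We need neither subadditivity nor continuity of the least energy, nor a multiplier rule, a Poho\v{z}aev identity, or a Gagliardo--Nirenberg optimiser. The argument also determines the threshold mass exactly.
\end{abstract}

\maketitle

\section{Introduction}

We study the equation
\begin{equation}\label{eq:main}
(-\Delta)^s u + \frac{\mu}{|y|^{2s}} u + \lambda u = f(u), \qquad x = (y,z) \in \R^K \times \R^{N-K},
\end{equation}
in the unknowns $\lambda \in \R$ and $u \colon \R^N \to \R$, subject to
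\begin{equation}\label{eq:mass}
\int_{\R^N} u^2 \dx = \rho.
\end{equation}
The data are $s>0$, $N \ge K \ge 2$, $\rho>0$, and a number $\mu$ such that
\[
\mu \ge 0 \ \text{ if } K \le 2s, \qquad
\mu > -\mu_K \coloneqq -4^s \frac{\Gamma(\frac{K+2s}{4})^2}{\Gamma(\frac{K-2s}{4})^2} \ \text{ if } K > 2s.
\]
For odd $f$, solutions describe standing waves of prescribed mass for a fractional or higher-order Schr\"odinger equation. Our purpose is to simplify the proof of the main existence result for this problem, due to Bieganowski and Schino \cite[Theorem 1.1]{BS}.

We keep their setting. Write $\D^s \coloneqq (-\Delta)^{s/2}$ and
\[
[u]_\mu^2 \coloneqq \int_{\R^N} |\D^s u|^2 + \mu \frac{u^2}{|y|^{2s}} \dx.
\]
Let $X^\mu$ consist of those $u \in H^s(\R^N)$ for which $\mu |y|^{-2s} u^2$ is integrable, and let $\X$ be the subspace of functions invariant under $\cG \coloneqq \cO(K) \times \{I_{N-K}\}$. Equation \eqref{eq:main} is understood weakly, with test functions in the whole of $X^\mu$. Set
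\[
\theta \coloneqq \frac{2s}{N}, \qquad 2_\# \coloneqq 2 + 2\theta, \qquad
2^* \coloneqq \begin{cases} \frac{2N}{N-2s} & \text{if } N>2s,\\ +\infty & \text{if } N \le 2s,\end{cases}
\]
so that $2 < 2_\# < 2^*$. For $p \in (2,2^*)$ and $\delta_p \coloneqq \frac Ns (\frac12 - \frac1p)$, we call $C_{N,p}$ the least constant such that
\begin{equation}\label{eq:GN}
|u|_p^p \le C_{N,p} [u]_\mu^{p\delta_p} |u|_2^{p(1-\delta_p)} \quad \text{for all } u \in \X.
\end{equation}
When $p = 2_\#$, the right-hand side is $C_{N,2_\#} [u]_\mu^2 |u|_2^{2\theta}$.

With $F(t) \coloneqq \int_0^t f(r) \, \mathrm{d}r$ and $\alpha_N \coloneqq N (2\pi)^N / |\mathbb{S}^{N-1}|$, the conditions on the nonlinearity are these.
\begin{enumerate}[label=(f\arabic*),ref=f\arabic*]
\item \label{f1} $f$ is continuous and satisfies
\begin{itemize}
\item $|f(t)| \lesssim |t|$ on $[-1,1]$, when $N<2s$;
\item $|f(t)| \lesssim |t| + |t|^{q-1}(e^{\alpha t^2}-1)$ on $\R$ for each $q \ge 2$ and $\alpha > \alpha_N$, when $N=2s$;
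\item $|f(t)| \lesssim |t| + |t|^{2^*-1}$ on $\R$, when $N>2s$.
\end{itemize}
\item \label{f2} $F(t) = o(t^2)$ as $t \to 0$.
\item \label{f3} $\overline{\eta}_\infty \coloneqq \limsup_{|t| \to +\infty} F_+(t) |t|^{-2_\#} < +\infty$.
\item \label{f4} $\underline{\eta}_0 \coloneqq \liminf_{t \to 0} F_+(t) |t|^{-2_\#} > 0$.
\end{enumerate}
The energy, the disc, and the sphere are
\begin{gather*}
J(u) \coloneqq \frac12 [u]_\mu^2 - V(u), \quad \text{where } V(u) \coloneqq \int_{\R^N} F(u) \dx,\\
\cD(\rho) \coloneqq \{ u \in \X : |u|_2^2 \le \rho \}, \qquad \cS(\rho) \coloneqq \{ u \in \X : |u|_2^2 = \rho \}.
\end{gather*}
Finally, let
\begin{gather*}
m(\rho) \coloneqq \inf_{\cD(\rho)} J, \qquad \rho_* \coloneqq \inf \{ \rho>0 : m(\rho)<0 \},\\
\rho_F \coloneqq \inf_{\sigma>0} \, (2\sigma)^{-N/(2s)} \inf \bigl\{ [u]_\mu^{N/s} |u|_2^2 : u \in \X, \ V(u) \ge \sigma \bigr\}.
\end{gather*}

\begin{Th}\label{t:main}
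Let $N \ge K \ge 2$, let \eqref{f1} hold, and let $F$ take a positive value.
\begin{enumerate}
\item $\rho_* = \rho_F < +\infty$.
\item Under \eqref{f4}, $\rho_* \le (2 C_{N,2_\#} \underline{\eta}_0)^{-N/(2s)}$.
\item Suppose \eqref{f2} and
\begin{equation}\label{eq:range}
\rho_* < \rho < (2 C_{N,2_\#} \overline{\eta}_\infty)^{-N/(2s)}.
\end{equation}
Then $-\infty < m(\rho) < 0$. Every sequence $(u_n)_n \subset \cD(\rho)$ with $J(u_n) \to m(\rho)$ converges in $X^\mu$, up to a subsequence and translations in $z$, to a minimiser of $J|_{\cD(\rho)}$. Every minimiser $u$ of $J|_{\cD(\rho)}$ lies in $\cS(\rho)$ and solves \eqref{eq:main}--\eqref{eq:mass} with
\begin{equation}\label{eq:lambda}
\lambda = \frac{\theta [u]_\mu^2 - 2m(\rho)}{\rho} > 0.
\end{equation}
\end{enumerate}
\end{Th}

Theorem \ref{t:main} contains all of \cite[Theorem 1.1]{BS}, where the first item reads $\rho_* \le \rho_F$. Because equality holds, items (1) and (2) also remove the boundedness assumption on the optimiser from \cite[Proposition A.1]{BS}. We do not revisit the results of \cite{BS} on minimisers with $\rho \le \rho_*$.

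The proof of (3) rests on the inequality
\begin{equation}\label{eq:key}
J(u) \ge a \, m(\rho) + \frac12 (1 - a^\theta) [u]_\mu^2, \qquad a = \frac{|u|_2^2}{\rho},
\end{equation}
which comes from dilating $u$ until its mass is $\rho$. We use it in two ways. First, we apply it to a nonzero weak limit $u$ of a minimising sequence and to $u_n - u$, and add. The two remainder terms must vanish, and this is strong convergence. Second, \eqref{eq:key} holds for \emph{all} $u \in \X$, with equality at a minimiser. It can therefore be differentiated there without any constraint, and the derivative is \eqref{eq:main} with the multiplier \eqref{eq:lambda}.

For $s=1$ and $\mu=0$, problems of this kind go back to \cite{Lions,Stuart}; general nonlinearities are treated in \cite{JL,Shibata}, and minimisation over the disc originates in \cite{BM}. The proof in \cite{BS} uses an optimiser for \eqref{eq:GN}, strict subadditivity of $m$, the extraction of two profiles when $N>K$, a compact radial embedding when $N=K$, the Karush--Kuhn--Tucker theorem, and a Poho\v{z}aev identity. None of these is needed here.

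The closest argument to ours, and the shortest we know for general nonlinearities, is that of Jeanjean and Lu \cite[Section 2]{JL}, which follows Ikoma \cite{Ikoma} and concerns $s=1$, $\mu=0$, and $\overline{\eta}_\infty=0$. We owe to it the use of a single profile and the dilation identity \eqref{eq:dil} below; see the proof of \cite[Lemma 2.2]{JL}. There, only the sign of the remainder is retained. Compactness then requires the continuity of the least energy, a two-stage contradiction argument, and a further step for the gradients, while the sign of $\lambda$ comes from the Poho\v{z}aev identity. Keeping the remainder makes these steps unnecessary.

We also replace $F$ with $\max\{F,-k\}$ when splitting the energy, so that one elementary splitting lemma serves for all $N$ and $s$ (cf.\ Remark \ref{r:trunc}). Mederski and Schino \cite{MS} approximate the negative part of a nonlinearity in a related way, near the origin. Unlike them, we do not have to solve the approximate problems.

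Section \ref{s:prel} contains two lemmas, and Section \ref{s:norm} deduces Theorem \ref{t:main} from them. Section \ref{s:GN}, which is not used for Theorem \ref{t:main}, recovers in a few lines the optimiser for \eqref{eq:GN} found in \cite[Theorem 3.1]{BS}. No result of \cite{BS} is assumed.

\subsection*{Notations}
We write $|\cdot|_p$ for the $L^p$ norm, $F_\pm$ for $\max\{\pm F,0\}$, and $B_r(x)$ for open balls. The relation $A \lesssim B$ means $A \le cB$ for some constant $c$. We agree that $1/0 = +\infty$ and $1/(+\infty) = 0$. If $N=K$, there is no variable $z$ and no translation is made. The bilinear form of $[\cdot]_\mu^2$ is $\langle \cdot,\cdot \rangle_\mu$, and $\|u\|^2 \coloneqq [u]_\mu^2 + |u|_2^2$.

\section{Preliminaries}\label{s:prel}

We quote three classical facts.
\begin{itemize}
\item \emph{Sobolev and Rellich embeddings.} $H^s(\R^N)$ embeds continuously into $L^p(\R^N)$ for $2 \le p < 2^*$, and also for $p = 2^*$ if $N \ne 2s$. It embeds compactly into $L^2$ of every ball.
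\item \emph{Hardy's inequality} \cite[Theorem 2.5]{Herbst}. If $K>2s$, then
\[
\mu_K \int_{\R^K} |y|^{-2s} v^2 \, \mathrm{d}y \le \int_{\R^K} |\D^s v|^2 \, \mathrm{d}y \quad \text{for all } v \in H^s(\R^K).
\]
\item \emph{Trudinger's inequality} \cite{Ozawa}. If $N=2s$, there is $\beta>0$ such that $e^{\beta v^2} - 1 \in L^1(\R^N)$ whenever $v \in H^s(\R^N)$ and $|\D^s v|_2 \le 1$.
\end{itemize}
If $\mu<0$, we apply Hardy's inequality to $u(\cdot,z)$ and integrate in $z$. Since $|(\xi_1,\dots,\xi_K)| \le |\xi|$, Plancherel's theorem gives $(1+\mu/\mu_K) |\D^s u|_2^2 \le [u]_\mu^2$. So, for every admissible $\mu$, we have $|\D^s u|_2 \lesssim [u]_\mu$, and $(X^\mu,\|\cdot\|)$ is a Hilbert space continuously embedded into $H^s(\R^N)$. In particular, $[u]_\mu > 0$ if $u \ne 0$. For $r>0$,
\begin{equation}\label{eq:scal}
\begin{gathered}
[u(r\cdot)]_\mu^2 = r^{2s-N} [u]_\mu^2, \qquad |u(r\cdot)|_p^p = r^{-N} |u|_p^p, \\
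V(u(r\cdot)) = r^{-N} V(u).
\end{gathered}
\end{equation}
Hence \eqref{eq:GN} is invariant under $u \mapsto t u(r\cdot)$. Normalising $[u]_\mu = |u|_2 = 1$, we see from the Sobolev embedding that $C_{N,p} < +\infty$.

The following lemma is the only place where the three cases of \eqref{f1} are distinguished.

\begin{Lem}\label{l:h}
Under \eqref{f1}, there is a continuous $h \colon [0,+\infty) \to [0,+\infty)$ such that $r^{-2\theta} h(r)$ is nondecreasing for $r>0$,
\[
|f(t)| \lesssim |t| \bigl( 1 + h(|t|) \bigr), \qquad \text{and} \qquad \int_{\R^N} h(|u|) v^2 \dx \le c_u \|v\|^2
\]
for all $t \in \R$ and $u,v \in X^\mu$, where $c_u < +\infty$ does not depend on $v$.
\end{Lem}
\begin{proof}
If $N<2s$, take $h(r) = r^{2\theta} \max_{|t| \le r} |f(t)|$; then $h(|u|) \in L^\infty$. If $N>2s$, take $h(r) = r^{2^*-2}$; then $h(|u|) \in L^{N/(2s)}$. If $N=2s$, so that $\theta=1$, take $h(r) = e^{\alpha r^2}-1$ with $\alpha > \alpha_N$. Writing $u = \varphi + w$ with $\varphi \in \cC_c^\infty(\R^N)$ and $8\alpha |\D^s w|_2^2 \le \beta$, we get
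\[
h(|u|)^2 \le e^{2\alpha u^2} - 1 \le (e^{8\alpha \varphi^2} - 1) + (e^{8\alpha w^2} - 1) \in L^1(\R^N).
\]
In each case, the H\"older and Sobolev inequalities finish the proof.
\end{proof}

Thus $|F(t)| \lesssim t^2 (1+h(|t|))$, and $F(u)$ is integrable for $u \in X^\mu$. For $v \in X^\mu$ and $|t| \le 1$, we have the integrable bound
\[
|f(u+tv)v| \lesssim \bigl( 1 + h(2|u|) + h(2|v|) \bigr) (u^2+v^2).
\]
So $V$ has the directional derivatives $\int_{\R^N} f(u)v \dx$. By the lemma and the Cauchy--Schwarz inequality, this is a bounded linear functional of $v \in X^\mu$.

Next come versions of the lemmas of Lieb and Lions \cite{Lieb,Lions} and of Brezis and Lieb \cite{BL}. The devices used for (i) are known: see \cite{BFV,HK} for the separation of low frequencies, and \cite[Section 1.5]{Willem} for the counting of rotated balls.

\begin{Lem}\label{l:cc}
Let $G \in \cC(\R;\R)$ be $o(t^2)$ at the origin and $o(|t|^q)$ at infinity, for some $q \in (2,2^*)$. Let $(u_n)_n \subset \X$ be bounded.
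\begin{enumerate}[label=(\roman*)]
\item If $\liminf_n \int_{\R^N} G(u_n) \dx > 0$, then $u_n \rightharpoonup u \ne 0$ in $\X$, up to a subsequence and translations in $z$.
\item If $u_n \rightharpoonup u$, then $G(u_n) - G(u_n-u) \to G(u)$ in $L^1(\R^N)$.
\end{enumerate}
\end{Lem}
\begin{proof}
The quotient $G(t)/(t^2+|t|^q)$ tends to zero at the origin and at infinity. So, for every $\varepsilon>0$, there is $\Phi \in \cC_c^\infty(\R \setminus \{0\})$ with $|G(t) - \Phi(t)| \le \varepsilon (t^2+|t|^q)$. Then $|G(v) - \Phi(v)|_1 \lesssim \varepsilon$ uniformly for $v$ in a bounded subset of $\X$. It therefore suffices to prove both items for $G \in \cC_c^\infty(\R \setminus \{0\})$.

(i) Choose $\delta>0$ with $G=0$ on $[-2\delta,2\delta]$, and let $A_r v(x)$ be the mean of $v$ over $B_r(x)$. The Fourier multiplier of $A_r$ is bounded by $1$ and tends to $1$ locally uniformly as $r \to 0$. As $(u_n)_n$ is bounded in $H^s(\R^N)$, it follows that $\sup_n |u_n - A_r u_n|_2 \to 0$ as $r \to 0$. At the points where $|A_r u_n| \le \delta$, we have
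\[
|G(u_n)| \le |G|_\infty \, \delta^{-2} |u_n - A_r u_n|^2.
\]
For a fixed small $r$ and all large $n$, the hypothesis prevents this from holding everywhere. Hence $|A_r u_n(x_n)| > \delta$ at some $x_n = (y_n,z_n)$, and so
\[
\int_{B_r(x_n)} u_n^2 \dx \ge \delta^2 |B_r(0)|.
\]
The same bound holds on each ball $B_r(g x_n)$, $g \in \cG$. Since $K \ge 2$, the maximal number of pairwise disjoint such balls tends to infinity with $|y_n|$. As $|u_n|_2$ is bounded, so is $y_n$. Thus the functions $u_n(y,z+z_n)$ keep a fixed positive mass in a fixed ball, and their weak limit points are nonzero by Rellich's theorem.

(ii) Let $v_n \coloneqq u_n - u$. Since $G(0)=0$,
\[
|G(u+v_n) - G(v_n) - G(u)| = \left| \int_0^u \!\! \int_0^{v_n} G''(t+\tau) \, \mathrm{d}\tau \, \mathrm{d}t \right| \le |G''|_\infty |u| |v_n|.
\]
The sequence $|v_n|$ is bounded in $L^2$ and tends to zero in $L^2_{\mathrm{loc}}$. Hence it tends to zero weakly in $L^2$, and $\int_{\R^N} |u||v_n| \dx \to 0$.
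\end{proof}

\section{Optimisers for the Gagliardo--Nirenberg inequality}\label{s:GN}

Lemma \ref{l:cc} yields \cite[Theorem 3.1]{BS} by the usual Brezis--Lieb argument. For that argument without potential or symmetry, see \cite{BFV,EK}.

\begin{Th}\label{t:GN}
For $p \in (2,2^*)$, equality holds in \eqref{eq:GN} at some $w \in \X$ satisfying $[w]_\mu^{p-2} = |w|_2^{p-2} = (\delta_p C_{N,p})^{-1}$ and
\[
(-\Delta)^s w + \frac{\mu}{|y|^{2s}} w + \frac{1-\delta_p}{\delta_p} w = |w|^{p-2} w.
\]
\end{Th}
\begin{proof}
Put $Q(v) \coloneqq \delta_p [v]_\mu^2 + (1-\delta_p) |v|_2^2$, the square of an equivalent Hilbert norm. By \eqref{eq:GN} and Young's inequality, $|v|_p^p \le C_{N,p} Q(v)^{p/2}$ on $\X$. Take $u_n \in \X$ with $[u_n]_\mu = |u_n|_2 = 1$ and $|u_n|_p^p \to C_{N,p}$. By Lemma \ref{l:cc}, we may assume that $u_n \rightharpoonup u \ne 0$, and, with $c \coloneqq Q(u) \in (0,1]$,
\[
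C_{N,p} = |u|_p^p + \lim_n |u_n-u|_p^p \le C_{N,p} \bigl( c^{p/2} + (1-c)^{p/2} \bigr).
\]
As $p>2$, this forces $c=1$, so $u_n \to u$ and $u$ is an optimiser with $[u]_\mu = |u|_2 = 1$. It minimises $C_{N,p} Q^{p/2} - |\cdot|_p^p$ on $\X$. The gradient of this $\cG$-invariant functional on $X^\mu$, taken at $u$, both belongs to $\X$ and is orthogonal to $\X$, so it vanishes. This is the stated equation for $w \coloneqq (\delta_p C_{N,p})^{-1/(p-2)} u$.
\end{proof}

\section{Solutions with a prescribed mass}\label{s:norm}

Given $\rho>0$, put $a(u) \coloneqq |u|_2^2/\rho$. For $u \in \X \setminus \{0\}$, \eqref{eq:scal} shows that $u_\rho \coloneqq u(a(u)^{1/N} \cdot)$ belongs to $\cS(\rho)$ and that
\begin{equation}\label{eq:dil}
a(u) J(u_\rho) = \frac12 a(u)^\theta [u]_\mu^2 - V(u) = J(u) - \frac12 \bigl( 1 - a(u)^\theta \bigr) [u]_\mu^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main} (1) and (2)]
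For a fixed $u$, the best choice of $\sigma$ in the definition of $\rho_F$ is $V(u)$. Hence
\begin{equation}\label{eq:rhoF}
\rho_F^\theta = \inf \left\{ \frac{[u]_\mu^2 |u|_2^{2\theta}}{2V(u)} : u \in \X, \ V(u)>0 \right\}.
\end{equation}
So $\rho > \rho_F$ if and only if the middle term of \eqref{eq:dil} is negative for some $u$. If it is, then $J(u_\rho)<0$. Conversely, it is negative at any $u \in \cD(\rho)$ with $J(u)<0$. Thus $m(\rho)<0$ exactly when $\rho>\rho_F$, and $\rho_* = \rho_F$.

To see that $\rho_F$ is finite, let $F(t_*)>0$ and $\Omega \coloneqq \{1<|y|<2, \ |z|<1\}$. Take $\cG$-invariant $\chi_j \in \cC_c^\infty(\Omega;[0,1])$ that tend to $1$ pointwise in $\Omega$. Then $V(t_*\chi_j) \to F(t_*)|\Omega| > 0$.

Under \eqref{f4}, $F_-$ vanishes near the origin, so $F_-(t) \lesssim |t|^{2_\#} + t^2 h(|t|)$ with $h$ from Lemma \ref{l:h}. For $u \in \X \setminus \{0\}$ and $0<t\le1$, we have $h(t|u|) \le t^{2\theta} h(|u|)$, whence
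\[
t^{-2_\#} F_-(tu) \lesssim |u|^{2_\#} + u^2 h(|u|) \in L^1(\R^N).
\]
Fatou's lemma gives $\liminf_{t \to 0^+} t^{-2_\#} V(tu) \ge \underline{\eta}_0 |u|_{2_\#}^{2_\#} > 0$. Testing \eqref{eq:rhoF} with $tu$ and letting $t \to 0^+$, we find
\[
\rho_*^\theta \le \frac{[u]_\mu^2 |u|_2^{2\theta}}{2 \underline{\eta}_0 |u|_{2_\#}^{2_\#}},
\]
also when $\underline{\eta}_0 = +\infty$. The infimum over $u$ is $(2 C_{N,2_\#} \underline{\eta}_0)^{-1}$.
\end{proof}

From now on we assume \eqref{f2} and \eqref{eq:range}. In particular, \eqref{f3} holds and $m(\rho)<0$. For $k = 0,1,2,\dots$, define
\[
F_k \coloneqq \max\{F,-k\}, \quad J_k(u) \coloneqq \frac12 [u]_\mu^2 - \int_{\R^N} F_k(u) \dx, \quad m_k \coloneqq \inf_{\cD(\rho)} J_k.
\]
Since $|F_k| \le \min\{|F|, F_+ + k\}$, Lemma \ref{l:cc} applies to each $F_k$, with any $q \in (2_\#,2^*)$. By monotone convergence, $J_k(u) \nearrow J(u)$ for every $u \in \X$.

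Choose $\eta > \overline{\eta}_\infty$ with $2 C_{N,2_\#} \eta \rho^\theta < 1$. Then $F_0(t) = F_+(t) \le c t^2 + \eta |t|^{2_\#}$ for some $c>0$, and \eqref{eq:GN} gives
\begin{equation}\label{eq:coer}
J_0(u) \ge \Bigl( \frac12 - C_{N,2_\#} \eta \rho^\theta \Bigr) [u]_\mu^2 - c\rho \quad \text{for all } u \in \cD(\rho).
\end{equation}
Therefore
\[
-\infty < m_k \le \overline{m} \coloneqq \lim_j m_j \le m(\rho) < 0.
\]
Identity \eqref{eq:dil} is equally valid with $F_k$ in place of $F$, and $J_k(u_\rho) \ge m_k$. So, for all $u \in \X$ (trivially for $u=0$),
\begin{align}
J_k(u) & \ge a(u) \, m_k + \frac12 \bigl( 1 - a(u)^\theta \bigr) [u]_\mu^2, \label{eq:keyk}\\
J(u) & \ge a(u) \, \overline{m} + \frac12 \bigl( 1 - a(u)^\theta \bigr) [u]_\mu^2, \label{eq:keybar}
\end{align}
the second line being the limit of the first.

\begin{Lem}\label{l:cpt}
Let $(u_n)_n \subset \cD(\rho)$ satisfy $\limsup_n J_k(u_n) \le \overline{m}$ for every $k$. Then, up to a subsequence and translations in $z$, $u_n \to u$ in $X^\mu$, where $u \in \cS(\rho)$ and $J(u) \le \overline{m}$.
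\end{Lem}
\begin{proof}
Taking $k=0$, we see from \eqref{eq:coer} that $(u_n)_n$ is bounded, and also that $\liminf_n \int_{\R^N} F_0(u_n) \dx \ge -\overline{m} > 0$. By Lemma \ref{l:cc} (i), we may assume that
\[
u_n \rightharpoonup u \ne 0, \qquad a(u_n-u) \to b, \qquad [u_n-u]_\mu^2 \to \ell.
\]
Write $a \coloneqq a(u) > 0$. Weak convergence gives $a+b \le 1$ and, together with Lemma \ref{l:cc} (ii),
\[
J_k(u_n) = J_k(u) + J_k(u_n-u) + o(1) \quad \text{for each fixed } k.
\]
Apply \eqref{eq:keyk} to $u_n-u$, let $n \to +\infty$ and then $k \to +\infty$, and finally apply \eqref{eq:keybar} to $u$. The result is
\begin{equation}\label{eq:sum}
\begin{split}
\overline{m} & \ge J(u) + b \, \overline{m} + \frac12 (1-b^\theta) \ell\\
& \ge (a+b) \overline{m} + \frac12 (1-a^\theta) [u]_\mu^2 + \frac12 (1-b^\theta) \ell.
\end{split}
\end{equation}
Since $(a+b)\overline{m} \ge \overline{m}$, the last two terms, which are nonnegative, both vanish. Hence $a=1$, so $b=0$, and so $\ell=0$. This says that $u \in \cS(\rho)$ and $\|u_n-u\| \to 0$. The first line of \eqref{eq:sum} now reads $J(u) \le \overline{m}$.
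\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (3)]
We have already seen that $-\infty < m(\rho) < 0$. Pick $w_n \in \cD(\rho)$ with $J_n(w_n) \le m_n + 1/n$. As $J_k \le J_n$ for $n \ge k$, Lemma \ref{l:cpt} applies to $(w_n)_n$ and shows that $\overline{m} = m(\rho)$. As $J_k \le J$, the lemma then applies to every minimising sequence of $J|_{\cD(\rho)}$, which proves the compactness statement.

Let $u$ be any minimiser of $J|_{\cD(\rho)}$. The lemma, applied to the constant sequence, gives $a(u)=1$. By \eqref{eq:keybar}, which is now \eqref{eq:key}, the functional
\[
E(v) \coloneqq \frac12 a(v)^\theta [v]_\mu^2 - a(v) \, m(\rho) - V(v)
\]
is nonnegative on all of $\X$, and $E(u)=0$. Its derivative at $u$ in a direction $v \in X^\mu$ is
\[
L(v) = \langle u,v \rangle_\mu + \frac{\theta [u]_\mu^2 - 2m(\rho)}{\rho} \int_{\R^N} uv \dx - \int_{\R^N} f(u)v \dx,
\]
so $L$ vanishes on $\X$. We conclude with the symmetric criticality argument of \cite{Palais}. The functional $L$ is bounded and $\cG$-invariant, and $\cG$ acts on $X^\mu$ by isometries. Hence the Riesz representative $w$ of $L$ lies in $\X$, and $\|w\|^2 = L(w) = 0$. Thus $L=0$ on $X^\mu$, which is \eqref{eq:main} with $\lambda$ given by \eqref{eq:lambda}.
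\end{proof}

\begin{Rem}\label{r:trunc}
The truncation matters most when $N=2s$. In that case \eqref{f1} allows $F_-$ to grow like $e^{\alpha_N t^2}$, so $V$ need not be bounded on bounded sets, and a Brezis--Lieb splitting for $F$ itself is not automatic. Such growth is excluded in \cite{JL}. Above, only the functionals $J_k$ are split, and $F_-(u_n-u)$ is never estimated.
\end{Rem}

\begin{Rem}
Let $\mu=0$ and $N \ge 1$, and replace $\X$ with $H^s(\R^N)$ in all the definitions. In Lemma \ref{l:cc} (i), one then translates by $x_n$ and omits the counting of balls; nothing else changes. So Theorems \ref{t:main} and \ref{t:GN} also hold without symmetry, with translations in $\R^N$. In particular, this proves \cite[Theorem 1.8]{BS}.
\end{Rem}

\end{document}
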